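\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\HH{{\bf H}^3}
\def\CC{{\bf C}}
\def\RR{{\bf R}}
\def\ii{{\rm i}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\tg{\tilde\gamma}
\def\pn{\medskip\par\noindent}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.5cm}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Every convex hyperbolic polyhedron contains all knots
as billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that each compact convex polyhedron of hyperbolic 3-space contains all
knots and links as periodic billiard trajectories, and contains each of them
exponentially often. This settles, in hyperbolic geometry, two problems of
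Przytycki on the knots of a fixed polyhedron.
\pn {\bf keywords:} Billiard knots, hyperbolic polyhedra, arc presentations,
simple closed geodesics
\end{abstract}

\section{Introduction}
A billiard knot is a periodic billiard trajectory without double points, and a
billiard link is a finite disjoint union of billiard knots. Jones and Przytycki
\cite{JP} identified the billiard knots of a cube with the Lissajous knots. Hence
the cube misses many knots, and so does the circular cylinder, by Lamm and
Obermeyer \cite{LO}.

Koseleff and Pecker \cite{KP} used Kronecker's theorem to realize each link in a
convex prism, which is built for that link. Pecker \cite{Pe} applied the same
strategy to elliptic cylinders. Dehornoy \cite{D} found a single nonconvex table
containing all links.

The problem is harder when the polyhedron is given in advance. Przytycki
(\cite{P}, see also \cite{JP}) raised two questions.
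\pn
{\em Does every polytope contain infinitely many knot types? Does some convex
polyhedron contain all of them?}
\pn
We show that in hyperbolic space both answers are positive, and that any convex
polyhedron will do:
\pn
{\bf Theorem \ref{th:main}}
{\em Let $P$ be a compact convex polyhedron in $\HH$. Every knot (or link) $K$ is a
billiard knot (or link) in $P$. Moreover, $P$ contains at least $e^{(1-o(1))L}$
billiard links of type $K$ and of length at most $L$.}
\pn
No hypothesis is made on the size or the angles of $P$, and it need not be generic.
For instance, put a cube in a Klein ball of huge radius. The trajectories are still
polygonal lines, and the reflection law is as close as we please to the usual one,
but all knots now occur. We make no claim on the two questions in Euclidean space.

The mere existence of periodic trajectories is not obvious (see \cite{BO} for the
regular simplex), and simple ones are harder to find. It was proved only recently,
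by Luo and Markovi\'c \cite{LM} and by Han and Yang \cite{HY}, that every closed
hyperbolic 3-manifold has infinitely many simple closed geodesics. As they do, we
exclude double points by showing that they are rare. In our case the reflections
usually generate a nondiscrete group and the flow is discontinuous. We control this
by a complexity bound, in the spirit of the zero entropy theorems of Buzzi \cite{Bu}
and B\'edaride \cite{Be}.
\pn
After this bound and its consequences, we tie the link with infinite trajectories,
starting from an arc presentation. Their ends are asymptotic in pairs, which we
call fingers. Then we close each finger by an almost perpendicular bounce. The
idea of getting periodic trajectories from perpendicular ones by recurrence comes
from rational polygons \cite{Bo}. Finally, we show that the fingers can be pulled
back without changing the link.

\section{Few copies of the table meet a given ball}
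The polyhedron $P$ has nonempty interior, and $E$ is the union of its closed edges.
Trajectories may not meet $E$ or slide along a face. We denote by $\eps>0$ an
arbitrarily small number, and by $C,c$ positive constants which may depend on
$\eps$ and change from line to line.

There is an integer $N$ such that {\em a trajectory of length $1$ has at most $N$
bounces}. Indeed, the faces met by a small enough ball have a common point. In the
Klein model centered there they are Euclidean mirrors, and Sinai \cite{S} proved
that the number of bounces in a convex polyhedral angle is uniformly bounded. Also,
a point at distance at most $r$ from two faces is within $Cr$ of $E$. So there is
$c_1\in(0,1)$ such that the ball of center $p\in P$ and radius $c_1d(p,E)$ meets at
most one face.

If a trajectory $\gamma$ has undergone the reflections $r_1,\ldots,r_k$ at time $t$,
its {\em frame} is $g(t)=r_1\cdots r_k$. Its {\em unfolding}
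$\tg(t)=g(t)\gamma(t)$ is a geodesic. Let $\cal G$ be the set of all frames of all
trajectories.

Doubling $P\setminus E$ along the faces gives a hyperbolic manifold $M$. The
{\em tube} of $\gamma$ is the union of the open balls of center $\tg(t)$ and radius
$d(\gamma(t),E)$. The exponential maps along $\gamma$ define local isometries from
these balls to $M$. They agree, because two balls which meet have a convex
intersection containing a point of $\tg$. Projecting to $P$, we get the
{\em folding map} $\Phi$ of the tube. It sends $\tg$ to $\gamma$ and nearby geodesics
to trajectories, and it is $1$-Lipschitz on each ball. On the concentric ball $c_1$
times as large, either $\Phi$ is an isometry, or it only identifies the points
symmetric in one plane. This plane, the {\em wall}, contains a face of $g(t)P$.

\begin{proposition}\label{prop:few}
A ball of radius $1$ at distance at most $T$ from $P$ meets $gP$ for at most
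$Ce^{\eps T}$ elements $g\in\cal G$.
\end{proposition}
\Pf
Let $h$ be a product of reflections in faces. An {\em $h$-segment} is a segment
$[p,q]$, with $p$ interior to $hP$, such that $h^{-1}[p,q]$ unfolds a trajectory. If
this trajectory ends with frame $g$, the {\em final frame} of the segment is $hg$. We
must bound the number of final frames of $1$-segments ending in an open ball $B$ of
radius $2+{\rm diam}\,P$. Being an $h$-segment is an open condition, so we need only
consider segments in general position.

\pn{\em Step 1.} Fix $R\ge1$. A {\em cell} is an open convex set lying within distance
$1$ of a segment of length $R$. Let ${\cal E}_k$ be the finite set of edges of the
copies $gP$, where $g$ is a product of at most $kN(R+3)$ reflections.

Suppose that a cell $W$ meets no edge of $h{\cal E}_1$. Let $[p_0,q_0]$, $[p_1,q_1]$ be
$h$-segments in $W$ with $d(q_0,q_1)\le2$. As $p$ runs along $[p_0,p_1]$ and $q$ along
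$[q_0,q_1]$, the segment $[p,q]$ stays in $W$, so it remains an $h$-segment. Its end
describes a geodesic of $M$ of length at most $2$. Hence the two final frames differ
by at most $2N$ reflections. Covering $W$ by unit balls, we see that the $h$-segments
in $W$ have at most $CR$ final frames, with $C$ independent of $R$.

Suppose now that the edges of $h{\cal E}_2$ which meet $W$ lie in one plane. A segment
crosses this plane at most once, and we apply the preceding bound on each side.
Thus the $h$-segments in $W$ have at most $CR^2$ final frames.

\pn{\em Step 2.} An edge which meets both a line and an open wedge of angle $2\pi/m$
about this line lies within $C/m$ of the plane of a side of the wedge. A compact set
which is not planar cannot be arbitrarily close to planes. As ${\cal E}_2$ is finite,
there is $m=m(R)\ge3$ such that, for any $h$, the edges of $h{\cal E}_2$ meeting both
such a wedge and its axis are coplanar.

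\pn{\em Step 3.} Let $\sigma$ be a segment of length at most $T$. Let $U$ be its
$\rho$-neighborhood, $\rho<1$. Only finitely many frames $h$ occur along $1$-segments
of length at most $T+2$. We choose $\rho=\rho(\sigma)$ so small that, for these $h$,
every edge of $h{\cal E}_2$ which meets $U$ meets $\sigma$.

Cut $U$ into cells by at most $T/R$ planes perpendicular to $\sigma$, and by $m$
equally spaced half-planes about the line of $\sigma$. By Step 2, the last bound of
Step 1 applies to each cell. A segment in $U$ visits at most $T/R+m+1$ cells. In each
of them it either stops or passes to one of at most four neighbors. Hence the
$1$-segments in $U$ have at most
$$m(T/R+1)(CR^2)^{T/R+m+1}$$
final frames. For $R$ large this is at most $C'e^{\eps T}$, where $C'$ does not depend
on $\sigma$ or $T$.

\pn{\em Step 4.} Choose $T_1$ with $C'\le e^{\eps T_1}$. By compactness, there is one
$\rho>0$ such that, for every segment of length at most $T_1$ starting in $P$, the
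$1$-segments in its $\rho$-neighborhood have at most $e^{2\eps T_1}$ final frames.

Cover $P$ and $B$ by a bounded number of balls of diameter less than $\rho$, and
consider the $1$-segments joining two given balls. Cut them all into the same number
$T/T_1+O(1)$ of equal parts, of length at most $T_1$. By convexity of the distance,
corresponding parts are $\rho$-close. So, given the frame at the beginning of a part,
there are at most $e^{2\eps T_1}$ frames at its end. This leaves at most
$Ce^{2\eps T}$ final frames.
\EPf

\section{Most perpendicular trajectories avoid themselves}
Fix a face $F$, and let $H$ be its plane. We write the points of $\HH$ as $(x,t)$,
where $x$ is the projection on $H$ and $t$ is the signed distance to $H$, called the
{\em height}. We suppose $t\ge0$ on $P$. The metric is $\cosh^2t\,dx^2+dt^2$.

For $x,y\in F$, the geodesic from $(y,-\infty)$ to $(x,+\infty)$ crosses $H$ at the
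midpoint of $[x,y]$. Its upper half $\tg_{x,y}$ unfolds a trajectory $\gamma_{x,y}$,
which we stop if it reaches $E$. Both are {\em parametrized by the height}. The
reverse of $\gamma_{y,x}$ followed by $\gamma_{x,y}$ is again a trajectory, and
$\gamma_x=\gamma_{x,x}$ leaves $F$ perpendicularly.

In the hyperboloid model, the projection of $\tg_{x,y}(t)$ on $H$ is proportional to
$x+e^{-2s}y$, where $\sinh s=\cosh(d(x,y)/2)\sinh t$. It follows that
\begin{equation}\label{jac}
d\bigl(\tg_{x,y}(t),\tg_{x',y'}(t)\bigr)\le
C\bigl(e^t\,d(x,x')+e^{-t}\,d(y,y')\bigr).
\end{equation}
All discs considered below are discs of $H$ of bounded radius.

\begin{lemma}\label{lem:obs}
Let $Z$ be a line, $D$ a disc of radius $r$, $m\ge0$ and $0<\eta\le1$. Call
$(x,y)\in F^2$ obstructed if $\gamma_{x,y}[m,m+1]$ comes within $\eta$ of $Z$.

{\rm(a)} For fixed $y$, the $x\in D$ with $(x,y)$ obstructed have area at most
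$Ce^{\eps m}\eta r$.

{\rm(b)} For fixed $x$, the $y\in D$ with $(x,y)$ obstructed have area at most
$Ce^{(1+\eps)m}\eta r$.

{\rm(c)} If $r\ge e^{-m}$, the $x\in D$ with $(x,x)$ obstructed are covered by discs of
radius $\eta e^{-m}$ and of total area at most $Ce^{\eps m}\eta r^2$.
\end{lemma}
\Pf
If the pair is obstructed, $\tg_{x,y}[m,m+1]$ has a point in $gP$ within $\eta$ of $gZ$,
for some $g\in\cal G$. The region swept by these segments is covered by
$C(1+re^m)^2$ unit balls in cases (a) and (c), and by $C$ unit balls in case (b). By
Proposition \ref{prop:few}, each ball accounts for at most $Ce^{\eps m}$ elements $g$.

In cases (a) and (b), use the upper half-space with the fixed endpoint at infinity
and $F$ at Euclidean altitude comparable to $1$. Our geodesics are vertical, and
their feet are bi-Lipschitz functions of the variable point. The copy $gP$ has
altitude comparable to $a=e^{-m}$ in case (a), and to $a=e^m$ in case (b). So $g$
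confines the foot to the $C\eta a$-neighborhood of a segment of length $Ca$. This
gives an area at most $C\eta a\min(a,r)$ in $D$, and we sum over $g$.

In case (c) we project on $H$. Each $g$ confines $x$ to the $C\eta e^{-m}$-neighborhood
of a segment of length $Ce^{-m}$, which is covered by $C/\eta$ discs of radius
$\eta e^{-m}$.
\EPf

\begin{definition}
Let $m\ge1$ be an integer and $0<\lambda<1$. A point $x\in F$ is $(m,\lambda)$-clear if
$\gamma_x[0,m]$ stays at distance at least $\lambda$ from $E$, and
$d(\gamma_x(s),\gamma_x(t))\ge\lambda^{10}$ for all $s,t\in[0,m]$ with
$t-s\ge\lambda^2$.
\end{definition}

\begin{lemma}\label{lem:clear}
The points which are not $(m,\lambda)$-clear are covered by discs of radii at least
$\lambda^{10}e^{-m}$ and of total area at most $Ce^{\eps m}\lambda$.
\end{lemma}
\Pf
Suppose that a condition fails at a height $t\in[k,k+1]$, $k<m$. There are at most
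$Ce^{(2+\eps)k}$ possibilities for the frame $h$ at that height. Given $h$, the points
$x$ for which $(x,t)$ is within $\lambda$ of $hE$ are covered by $C/\lambda$ discs of
radius $\lambda e^{-k}$. This deals with the first condition.

For the second one, put $\tau=\lambda^2$, $\eta=\lambda^{10}$. Since $h$ confines $x$ to a
disc of radius $Ce^{-k}$, it leaves at most $Cme^{\eps m}$ possibilities for the frame
$g$ at height $s$. Fix $g$ and $h$. We have
$$(x,s)\in gP,\qquad d\bigl(hg^{-1}(x,s),(x,t)\bigr)\le\eta,\qquad t-s\ge\tau,$$
and $s$ lies in an interval of bounded length. Let $x',s',t'$ be another solution with
$|s-s'|\le\eta$. The function $S=2\sinh(d/2)$ satisfies
$$S\bigl((x,t),(x',t')\bigr)^2=\cosh t\cosh t'\,S(x,x')^2+4\sinh^2\frac{t-t'}2 .$$
As $hg^{-1}$ is an isometry, we obtain
$$\sqrt{\cosh t\cosh t'}\;S(x,x')\le\sqrt{\cosh s\cosh s'}\;S(x,x')+C\eta.$$
Now $\cosh s\le\cosh t/\cosh\tau$, and likewise for $s',t'$. Therefore
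$d(x,x')\le C\eta\tau^{-2}e^{-k}$. So the solutions $x$ are covered by $C/\eta$ discs of
radius $C\lambda^6e^{-k}$, of total area at most $C\lambda^2e^{-2k}$. We conclude by
summing over $g,h,k$.
\EPf

By the Borel--Cantelli lemma, there are an integer $m_0$ and a set $G\subset F$ of
positive area whose points are $(m,e^{-m/100})$-clear for all $m\ge m_0$. In
particular $d(\gamma_x(t),E)\ge2c_0e^{-t/100}$ for $x\in G$ and $t\ge0$, with $c_0>0$.
We shrink $G$ so that its diameter is at most a number $r_0$, very small compared to
$c_0$. Then (\ref{jac}) shows that $\tg_{x,y}$ lies in the tube of $\gamma_x$, and
\begin{equation}\label{away}
d(\gamma_{x,y}(t),E)\ge c_0e^{-t/100}\qquad(x,y\in G,\ t\ge0).
\end{equation}

\section{Every link can be tied along a trajectory}
Every link $K$ has an arc presentation \cite{C}: it lies in finitely many half-planes
bounded by the same line, each containing exactly one arc. Take a second line, skew
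to the first. After turning the half-planes, we can replace each arc by two segments
meeting on the second line. Then $K$ is a polygonal link with vertices alternately on
the two lines, and its type depends only on their order on each line.

Let $I^-$ and $I^+$ be these two ordered sets of vertices. Put $I=I^-\cup I^+$ and
$n=|I|$, and write $j\sim k$ for adjacent vertices. Projecting, we get the following
description. Choose generic increasing families $(b_k)_{k\in I^-}$, $(a_j)_{j\in I^+}$
of positive numbers, and join $(b_k,-1)$ to $(a_j,1)$ in the plane whenever $j\sim k$.
{\em If the segment with the greater $b_k$ passes over at each crossing, we have a
diagram of $K$ or of its mirror image.}

\begin{definition}
Let $X=(x_j)\in F^I$. The finger $j$ is the pair of trajectories $\gamma_{x_j,x_k}$,
$k\sim j$, called its strands. Its rung at height $t$ is obtained by folding the
segment which joins the two unfolded strands at height $t$. The union of all strands
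up to height $u$ and all rungs at height $u$ is denoted by $K_u(X)$.
\end{definition}
We only use rungs lying in the tube of a strand, so the folding makes sense.

\begin{proposition}\label{prop:tie}
For arbitrarily large $u$, there are $\delta>0$ and a compact set $\Omega\subset G^I$ of
positive measure such that, for $X\in\Omega$:

{\rm(a)} $K_u(X)$ is a link isotopic to $K$, and its rungs are interior to $P$;

{\rm(b)} a rung at height $t\ge u$ is at distance at least $\delta e^{-t}$ from the
other rungs at height $t$, from the strands of the other fingers up to height $t$, and
from its own strands up to height $t/2$.
\end{proposition}
\Pf
Here the constants $C,c$ do not depend on $u$ or $\delta$.

\pn{\em Step 1: the axis.} If a trajectory has a double point, its unfolding contains
two distinct points $q$ and $gq$, with $g$ in a countable group. For each $g$, such
lines form a set of dimension at most $3$ in the $4$-dimensional space of lines. So we
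can choose density points $o^+,o^-$ of $G$, belonging to $G$, such that the trajectory
$\Gamma$ made of $\gamma_{o^-,o^+}$ and $\gamma_{o^+,o^-}$ has no double point. In
particular it has no perpendicular bounce.

Use the upper half-space over $\CC$, with $(o^-,-\infty)=0$ and $(o^+,+\infty)=\infty$.
Then $\Gamma$ unfolds to the line $\ell(s)=(0,e^s)$. Let $\Phi$ be its folding map. We
describe $X$ by complex parameters $\alpha_j,\beta_k$:
$$(x_j,+\infty)=1/(\delta\bar\alpha_j)\quad(j\in I^+),\qquad
(x_k,-\infty)=\delta\beta_k\quad(k\in I^-).$$
Each pair $j\sim k$ gives a line joining these two points, which folds onto two
strands. For bounded $s$, its displacement from $\ell(s)$ is $\delta J(s)+O(\delta^2)$,
where
$$J(s)=\alpha_je^s+\beta_ke^{-s}.$$
If $\alpha_j=a_j$ and $\beta_k=b_k$, the point $(J(s)/(2\cosh s),\tanh s)$ describes a
segment of our diagram. The crossings occur at parameters of the form
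\begin{equation}\label{cross}
s=\frac12\log\frac{|b-b'|}{|a-a'|}.
\end{equation}

\pn{\em Step 2: the diagram.} Each bounce reverses the orientation, so we want all
crossings to occur after numbers of bounces of the same parity. Take large generic
finite sets $\cal A,B$ of positive numbers. Then no parameter (\ref{cross}), with
$a\ne a'$ in $\cal A$ and $b\ne b'$ in $\cal B$, is a bounce of $\Gamma$. Color
$(\{a,a'\},\{b,b'\})$ according as $\Phi$ preserves or reverses the orientation at
$\ell(s)$. The product Ramsey theorem \cite[\S5.1]{GRS} says that, if $\cal A,B$ are
large enough, they have subsets of $n/2$ elements on which the color is constant. We
take these subsets as our families $(a_j)$ and $(b_k)$.

\pn{\em Step 3: the link type.} Let $\ell(s_\pm)$ be the points of height $\pm u$, so that
$s_\pm=\pm u+O(1)$. We take $u$ large and such that they are not bounces. At each of
the at most $Cu$ bounces in $[s_-,s_+]$, the {\em plane of incidence} contains $\ell$
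and is perpendicular to the wall. It stands over a real line of $\CC$. Choose $\phi$ so
that $e^{\ii\phi}$ makes an angle at least $c/u$ with all these lines. Consider the path
of parameters
$$\alpha_j=a_je^{\ii\phi},\qquad\beta_k=b_ke^{\ii(\phi+\psi)},\qquad|\psi|\le u^{-2},$$
together with the two closed polydiscs of radius $u^{-3}$ centered at its ends.

Take two distinct lines, with data $J,a,b$ and $J',a',b'$. Put
$$\Delta=(a-a')e^s+(b-b')e^{-s},\qquad Y=|a-a'|e^s+|b-b'|e^{-s}.$$
The ratio $|\Delta|/Y$ tends to $1$ as $|s|\to\infty$ and vanishes at no bounce, so it is
at least $c$ at all bounces. For our parameters,
$|J-J'-e^{\ii\phi}\Delta|\le Cu^{-2}Y$. Hence, for $u$ large:
\begin{itemize}
\item[(i)] at a bounce in $[s_-,s_+]$, $J-J'$ is not tangent to the plane of incidence;
\item[(ii)] on the polydiscs, $|J-J'|\ge(cu^{-2}-Cu^{-3})Y>0$ for all $s$;
\item[(iii)] the segments joining the two values $J(s_+)$ of each finger $j\in I^+$ are
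disjoint, since they lie within $Ce^{-u}$ of the points $\alpha_je^{s_+}$; the same
holds at $s_-$.
\end{itemize}

We claim that, for $\delta$ small and all our parameters, $\Phi$ identifies no two
distinct points of the unfolded curve $K_u(X)$. Otherwise let $\delta\to0$. As $\Gamma$
has no double point, the two points tend to one bounce $\ell(s)$, and they are
symmetric in the wall. They are within $O(\delta)$ of both $\ell$ and its mirror image,
hence of $\ell(s)$. They have the same signed distance to the plane of incidence, so by
(i) they lie on the same line. This line is then perpendicular to the wall, which is
false.

Next, the unfolded lines are disjoint when $\psi\ne0$. If two of them met, their four
endpoints would be distinct and concyclic. The power of $0$ with respect to that circle
would give $\delta^2bb'=1/(\delta^2aa')$, which fails for small $\delta$. On the
polydiscs, the unfolded strands of $K_u(X)$ are disjoint by (ii). In all cases the rungs
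create no double point, by (iii). Thus $K_u(X)$ is a polygonal link, of constant type on
each of the two components of our parameter set minus the point $\psi=0$.

For $\psi=0$, the unfolded curve lies in the plane $V$ over $\RR e^{\ii\phi}$. This plane
is perpendicular to none of the walls along $\ell[s_-,s_+]$. So $\Phi$ maps a thin strip
of $V$ around this segment onto an embedded polygonal disc, and $K_u(X)$ is a copy of our
plane diagram drawn on the disc. For small $\psi\ne0$, the lines leave $V$ by
$\delta\psi b_ke^{-s}(1+o(1))$. By Step 2, the strand with the greater $b_k$ is then above
the other at all crossings, or below it at all crossings, with respect to a fixed side
of the disc. The two signs of $\psi$ give the two cases. Hence (a) holds on one of the
polydiscs.

\pn{\em Step 4: the fingers.} Choose $X$ at random in this polydisc. The $x_j$ are
independent. Each has a law comparable to normalized area on a disc of radius
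$r\ge c\delta u^{-3}$, lying within $C\delta$ of $o^+$ or $o^-$. These are density points,
so $X\in G^I$ with probability tending to $1$ as $\delta\to0$.

For $j\in I^\pm$ put $\kappa_j=\gamma_{x_j,o^\mp}$. If $X\in G^I$, then by (\ref{jac}) the
rung $j$ at height $t$ is within $C_1\delta e^{-t}$ of $\kappa_j(t)$, for a constant
$C_1\ge1$. So (b) holds provided that
$$d\bigl(\kappa_j(t),\gamma_{x_k,x_l}(s)\bigr)>4C_1\delta e^{-t}$$
whenever $t\ge u$, $l\sim k$, and either $k\ne j$, $s\le t$, or $k=j$, $s\le t/2$.

Now $\kappa_j[m,m+1]$ lies in at most $C$ lines, which depend only on $x_j$. If $k\ne j$,
we fix all variables but $x_k$ and use Lemma \ref{lem:obs}(a). If $k=j$, we fix all but
$x_l$ and use Lemma \ref{lem:obs}(b). The inequality fails for some $t\in[m,m+1]$ with
probability at most
$$Cm\,e^{\eps m}e^{m/2}\,\delta e^{-m}/r\le Cu^3e^{-m/3}.$$
For $u$ large, the sum over $m\ge u-1$ is less than $1/2$. Having fixed $u$, we take
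$\delta$ small. The good $X$ then have positive measure, and we choose a compact subset
$\Omega$ of positive measure.
\EPf

\section{Closing the fingers}
From now on $u,\delta,\Omega$ are fixed, with $u\ge m_0$ large, and $T$ tends to infinity.

\begin{definition}
A normal arc is a trajectory which leaves $F$ perpendicularly at its first foot, and
ends by hitting $F$ perpendicularly at its last foot. The set of normal arcs of length
between $T-1$ and $T+1$ is denoted by ${\cal N}_T$.
\end{definition}
If $g$ is the last frame of a normal arc, its unfolding is the common perpendicular of
$H$ and $gH$. So $g$ determines the arc. To find many normal arcs we use the following
form of Poincar\'e recurrence \cite{Kh}.

\begin{theorem}[Khintchine]
If $f$ is an invertible map preserving a probability measure $\nu$, and $\nu(A)>0$, then
the integers $T\ge0$ with $\nu(A\cap f^{-T}A)>\nu(A)^2/2$ form an infinite set with
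bounded gaps.
\end{theorem}

\begin{lemma}\label{lem:many}
For $T$ in an infinite set of integers with bounded gaps, at least $ce^{2nT}$ families
$(\gamma_j)\in{\cal N}_T^I$ have their first feet within $Ce^{-T}$ of the coordinates of
some $X\in\Omega$.
\end{lemma}
\Pf
The billiard flow is defined almost everywhere and preserves the finite Liouville
measure. In the product of $n$ copies of it, let $A$ be the set of families of unit
vectors tangent to the $\gamma_{x_j,y_j}$ at heights in $(0,r_0)$, where $X\in\Omega$ and
$y_j\in G$. The endpoints and the height are smooth coordinates, so $A$ has positive
measure. For the $T$ given by Khintchine's theorem, the $X$ occurring in a family that
returns to $A$ at time $T$ fill a set of measure at least $c$.

For such a family, $\gamma_{x_j,y_j}$ hits $F$ after a length $T+O(r_0)$. Read backwards
from there, it is some $\gamma_{x,y}$ with $x,y\in G$. Its unfolding $\sigma$ joins $H$ to
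a plane $gH$, and makes angles $O(r_0)$ with both normals. For $T$ large these planes
have a common perpendicular, whose ends are within $Cr_0$ of those of $\sigma$. At length
$t$ along it, its distance to $\sigma$ is therefore at most $Cr_0(e^{-t}+e^{t-T})$. By
(\ref{away}), applied from both ends, it lies in the tube of $\sigma$. So it folds to an
arc of ${\cal N}_T$. Its end is at bounded distance from $(x_j,T)$, so its first foot is
within $Ce^{-T}$ of $x_j$.

A given family of arcs arises from a set of $X$ of measure at most $Ce^{-2nT}$, and the
lemma follows.
\EPf

For a family $(\gamma_j)\in{\cal N}_T^I$, let $T_j$ be the length of $\gamma_j$, $f_j$ its
first foot, and $q_j=(f_j,T_j)$ the end of its unfolding. A bar denotes the reflection
in $H$. We put $\eta=e^{-T/100}$, and fix a visual metric on the sphere at infinity.

\begin{lemma}\label{lem:gen}
All but $o(e^{2nT})$ families in ${\cal N}_T^I$ satisfy the following, for every $j$.

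{\rm(A)} The last foot of $\gamma_j$ is $(\lfloor0.98T\rfloor+2,\,e^{-T/1000})$-clear.

{\rm(B)} For $t\ge T/4$, the point $\gamma_j(t)$ is at distance at least $\eta$ from the
other arcs, and from $\gamma_{x,y}[0,T/50]$ whenever $x$ and $y$ are each within $e^{-T}$
of one of the first feet.

{\rm(C)} Let $k,l$ be the two neighbors of $j$. Let $w$ be the plane of a face of $gP$,
where $g$ is a frame of $\gamma_j$, and suppose that the line $(\bar q_kq_j)$ is not
perpendicular to $w$. Let $Q_0$ be the plane through this line perpendicular to $w$. Then
$(f_l,-\infty)$ is at distance at least $e^{-T/2}$ from the circle at infinity of $Q_0$.
\end{lemma}
\Pf
We need two bounds. First,
\begin{equation}\label{one}
\#\{\gamma\in{\cal N}_T:\ \mbox{first foot in }D\}\le Ce^{(2+\eps)T}\,{\rm area}(D)
\end{equation}
for any disc $D$ of radius at least $e^{-T}$. Indeed the ends of the unfolded arcs are
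covered by $Ce^{2T}{\rm area}(D)$ unit balls, and Proposition \ref{prop:few} applies.
Second,
\begin{equation}\label{two}
\#\{\gamma\in{\cal N}_T:\ \mbox{feet in }D\times D'\}\le
Ce^{(2+\eps)T}\,{\rm area}(D)\,{\rm area}(D')
\end{equation}
for discs of radii at least $e^{-T/2}$. It is enough to treat radii equal to $e^{-T/2}$.
Then the frames $g_1,g_2$ of the arc and of its reverse, at a point near the middle, each
take at most $Ce^{\eps T/2}$ values, and the last frame is $g_1g_2^{-1}$.

By Lemma \ref{lem:clear} and (\ref{one}), at most $Ce^{(2+2\eps-1/1000)T}$ arcs violate
(A). Once the other arcs are fixed, a violation of (C) puts $f_l$ in one of $CTe^{T/2}$
discs of radius $e^{-T/2}$, which leaves at most $CTe^{(3/2+\eps)T}$ arcs $\gamma_l$. Since
$|{\cal N}_T|\le Ce^{(2+\eps)T}$, both conditions exclude $o(e^{2nT})$ families when $\eps$
is small.

For (B), cover $F$ by $Cr^{-2}$ discs of radius $r=e^{-T/10}$ centered in $F$. Fix the
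discs $D_k$ containing all the first feet, and the arcs $\gamma_k$ for $k\ne j$. By
(\ref{jac}), the segments $\tg_{x,y}[0,T/50]$ of (B) lie within $\eta$ of $n^2$ fixed
segments. By Proposition \ref{prop:few}, everything that $\gamma_j$ must avoid lies within
$\eta$ of $Ce^{\eps T}$ fixed lines.

Let us count the arcs $\gamma_j$ with first foot in $D_j$ that come within $2\eta$ of a
given line at a height $t\ge T/4$. For $t\le0.6T$, we apply Lemma \ref{lem:obs}(c) to
$D_j$, and then (\ref{one}). For $t\ge0.6T$, we apply Lemma \ref{lem:obs}(c) to the reverse
arc and a large disc containing $F$. The covering discs have radii at least $e^{-T/2}$,
so (\ref{two}) applies. In both cases there are at most $Ce^{(2+3\eps)T}\eta r^2$ arcs. The
number of families violating (B) is thus at most
$$Cr^{-2n}\bigl(e^{(2+\eps)T}r^2\bigr)^{n-1}e^{(2+4\eps)T}\eta r^2
=C\eta\,e^{(n+3)\eps T}e^{2nT},$$
which is $o(e^{2nT})$ when $\eps$ is small.
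\EPf

\section{Proof of the theorem}
\begin{theorem}\label{th:main}
Let $P$ be a compact convex polyhedron in $\HH$. Every knot (or link) $K$ is a billiard
knot (or link) in $P$. Moreover, $P$ contains at least $e^{(1-o(1))L}$ billiard links of
type $K$ and of length at most $L$.
\end{theorem}
\Pf
Take $T$ large, and a family $(\gamma_j)$ as in Lemma \ref{lem:many} which satisfies
(A), (B), (C). Let $X\in\Omega$ be the corresponding point. Let $\Pi_j$ be the wall at
$q_j$, and $\Phi_j$ the folding map of $\gamma_j$.

\pn{\em Step 1: the periodic trajectories.} Choose points $p_j\in\Pi_j$ minimizing
$\sum_{j\sim k}d(p_j,\bar p_k)$. They exist because the height is proper on $\Pi_j$. If
$k,l$ are the neighbors of $j$, the path $\bar p_kp_j\bar p_l$ obeys the reflection law at
$p_j$, and $p_j$ lies between the projections of $\bar p_k$ and $\bar p_l$ on $\Pi_j$. The
half-space $t\le0$ projects on $\Pi_j$ within $1/\sinh T_j$ of $q_j$. Hence
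$d(p_j,q_j)\le Ce^{-T}$.

By (\ref{jac}), the upper part of $[\bar p_k,p_j]$ is then an initial part of some
$\tg_{x,y}$, with $x,y$ within $Ce^{-2T}$ of $f_j,f_k$. From now on, these upper parts are
the unfolded strands of the finger $j$, and rungs are defined from them. By (\ref{jac})
again, the unfolded rung at height $t$ is
\begin{equation}\label{near}
\mbox{within } C(r_0e^{-t}+e^{t-2T})\le Ce^{-t}\mbox{ of }\tg_j(t),
\mbox{ and within }Ce^{t-T}\mbox{ of that of }X .
\end{equation}
These constants depend only on $P$. The height of $p_j$ may exceed $T_j$ by $Ce^{-T}$, and
we read $\tg_j(t)$ as $q_j$ for $t>T_j$.

For $t\le T/2$, the arc $\gamma_j$ is within $Ce^{t-T}$ of $\gamma_{x_j}$, and $x_j\in G$.
For $t\ge T/50$ it is controlled by (A). So the strands lie in the tube of $\gamma_j$. They
fold to trajectories, which fit together by the reflection law at both ends. We obtain a
union $K'$ of periodic billiard trajectories.

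The same two facts give the following. For $t\ge u$, put
$$(\lambda,t_0)=\bigl(e^{-(\lceil t\rceil+1)/100},\ t/2\bigr)\ \mbox{ if }t\le T/4,\qquad
(\lambda,t_0)=\bigl(e^{-T/1000},\ T/50\bigr)\ \mbox{ if }t>T/4 .$$
Then $d(\gamma_j(t),E)\ge\lambda/2$, and
\begin{equation}\label{sep}
d(\gamma_j(s),\gamma_j(s'))\ge\lambda^{10}/2\quad\mbox{if }
s,s'\in[t_0,\min(t+1,T_j)],\ |s-s'|\ge\lambda^2 .
\end{equation}
Both $\lambda$ and $e^{-t_0}/\lambda^{10}$ are as small as we like, since $u$ and $T$ are
large.

\pn{\em Step 2: the fingers are locally embedded.} The unfolded rungs of the finger $j$
sweep a triangle with apex $p_j$, in the plane $Q=(\bar p_kp_j\bar p_l)$. Let $t\ge u$. We
claim that $\Phi_j$ is injective on the part of this triangle within $3\lambda^2$ of
$\tg_j(t)$.

In the ball of center $\tg_j(t)$ and radius $\lambda^{3/2}$ there is at most one wall $w$.
If $q_j$ is in this ball, then $w=\Pi_j$, the triangle is on one side of $w$, and the claim
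holds. Otherwise, if the claim fails, $w$ passes within $3\lambda^2$ of $\tg_j(t)$ and is
perpendicular to $Q$. In the hyperboloid model, the unit normal $w^*$ of $w$ then lies in
the linear span of $Q$. Write
$$w^*=v+\mu\xi,$$
where $v$ is in the span of $\bar p_k,p_j$, and $\xi$ is a unit vector of the span of $Q$
orthogonal to these two points.

Suppose that $|\mu|<e^{-T/4}$. Then $[\bar p_k,p_j]$ crosses $w$ within $4\lambda^2$ of
$\tg_j(t)$, at an angle $\arcsin|\mu|$ with the normal. Its two points at distance
$\lambda^2$ from the crossing have heights differing by at least $\lambda^2$, and their
images are within $Ce^{-T/4}$ of each other. This contradicts (\ref{near}) and (\ref{sep}).

So $|\mu|\ge e^{-T/4}$. The segments $[\bar p_k,p_j]$ and $[\bar q_k,q_j]$ are
$Ce^{-T}$-close, so the plane $Q_0$ of (C) is defined. Its unit normal $\zeta$ satisfies
$|\langle z,\zeta\rangle|\le Ce^{-T}$ for all $z\in[\bar p_k,p_j]$. The vector $v$ is a
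combination, with bounded coefficients, of two such points near $w$. From
$\langle w^*,\zeta\rangle=0$ we get $|\langle\xi,\zeta\rangle|\le Ce^{-3T/4}$. Hence $Q$ and
$Q_0$ are $Ce^{-3T/4}$-close in the unit ball about the point where $[\bar p_k,p_j]$ crosses
$F$, and so are their circles at infinity. But $Q$ contains the line $(\bar p_lp_j)$, which
ends within $Ce^{-2T}$ of $(f_l,-\infty)$. This contradicts (C), and proves the claim.

\pn{\em Step 3: the rungs meet nothing below them.} Consider the rung $j$ at height
$t\ge u$. We show that it is embedded and, apart from its two attachments, misses the
other rungs at height $t$ and all strands up to height $t$.

Step 2 deals with the rung itself and with its own strands above height $t-2\lambda^2$. By
(\ref{near}) and (\ref{sep}), it misses its own strands between the heights $t_0$ and
$t-2\lambda^2$.

If $t\le T/4$, the rest follows from Proposition \ref{prop:tie}(b), since the error
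$Ce^{t-T}$ in (\ref{near}) is negligible compared to $\delta e^{-t}$. If $t>T/4$, the rest
follows from (B). Indeed the strands below height $T/50$ are among the paths listed there.
Above that height, every finger is within $Ce^{-T/50}=o(\eta)$ of its normal arc.

\pn{\em Step 4: pulling the fingers back.} For $t\ge u$, let $K'_t$ be the union of the
strands up to height $t$ and the rungs at height $t$. A finger whose apex is below $t$ is
kept whole. By (\ref{near}), Proposition \ref{prop:tie}(a) and the compactness of $\Omega$,
the polygonal curve $K'_u$ is a link isotopic to $K$. By Step 3, every $K'_t$ is a link.

Let $u\le t'<t''$ be close to a given $t$. Then the strands up to height $t''$, together
with all rungs of heights in $[t',t'']$, are embedded in $P$. If not, we would find pairs of
distinct points with the same image, converging to points of $K'_t$. The two limits coincide
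because $K'_t$ is embedded, and this contradicts Step 2. So $K'_{t''}$ is obtained from
$K'_{t'}$ by pushing the rungs across disjoint embedded polygonal discs. The type of $K'_t$
is therefore constant. As $K'_t=K'$ for $t$ large, $K'$ is a billiard link isotopic to $K$.

\pn{\em Step 5: counting.} The link $K'$ has length at most $n(2T+3)$. Given a large $L$,
choose $T$ as in Lemma \ref{lem:many} with $L-C\le n(2T+3)\le L$. By Lemmas \ref{lem:many}
and \ref{lem:gen}, at least $ce^L$ families can be used. Each arc $\gamma_j$ is determined by
its last frame, which is also that of its strands. A strand is a part of $K'$ between two
bounces, and $K'$ has at most $CL^2$ such parts. So a given link comes from at most
$CL^{2n}$ families, and we obtain at least $cL^{-2n}e^L$ billiard links of type $K$.
\EPf

\begin{remark}
The unfolding of a periodic trajectory is the axis of its frame after one period. By
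Proposition \ref{prop:few}, $P$ has at most $e^{(2+o(1))L}$ periodic trajectories of length
at most $L$. So each single knot type occurs with at least half the exponential growth rate
of all periodic trajectories.
\end{remark}

\begin{thebibliography}{GRS}
\bibitem[BO]{BO} O. Badt, Y. Ostrover, {\em The existence of a billiard orbit in the regular
hyperbolic simplex}, arXiv:1302.6496.
\bibitem[Be]{Be} N. B\'edaride, {\em Entropy of polyhedral billiard}, arXiv:1204.6556.
\bibitem[Bo]{Bo} M. Boshernitzan, {\em Billiards and rational periodic directions in
polygons}, Amer. Math. Monthly {\bf 99} (1992), 522--529.
\bibitem[Bu]{Bu} J. Buzzi, {\em Piecewise isometries have zero topological entropy}, Ergodic
Theory Dynam. Systems {\bf 21} (2001), 1371--1377.
\bibitem[C]{C} P. R. Cromwell, {\em Embedding knots and links in an open book I: Basic
properties}, Topology Appl. {\bf 64} (1995), 37--58.
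\bibitem[D]{D} Pierre Dehornoy, {\em A billiard containing all links}, C. R. Math. Acad. Sci.
Paris {\bf 349} (2011), 575--578.
\bibitem[GRS]{GRS} R. L. Graham, B. L. Rothschild, J. H. Spencer, {\em Ramsey Theory}, 2nd
ed., Wiley, 1990.
\bibitem[HY]{HY} X. H. Han, B. Yang, {\em Growth of simple closed geodesics in finite-volume
hyperbolic manifolds}, arXiv:2608.29855.
\bibitem[JP]{JP} V. F. R. Jones, J. H. Przytycki, {\em Lissajous knots and billiard knots},
Banach Center Publ. {\bf 42} (1998), 145--163.
\bibitem[Kh]{Kh} A. Khintchine, {\em Eine Versch\"arfung des Poincar\'eschen
``Wiederkehrsatzes''}, Compositio Math. {\bf 1} (1935), 177--179.
\bibitem[KP]{KP} P.-V. Koseleff, D. Pecker, {\em Every knot is a billiard knot}, Banach Center
Publ. {\bf 100} (2014), 173--178; arXiv:1106.5600.
\bibitem[LO]{LO} C. Lamm, D. Obermeyer, {\em Billiard knots in a cylinder}, J. Knot Theory
Ramifications {\bf 8} (1999), 353--366.
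\bibitem[LM]{LM} Q. Luo, V. Markovi\'c, {\em Simple geodesics in closed hyperbolic manifolds},
arXiv:2608.29761.
\bibitem[Pe]{Pe} D. Pecker, {\em Poncelet's theorem and billiard knots}, Geom. Dedicata
{\bf 161} (2012), 323--333.
\bibitem[P]{P} J. H. Przytycki, {\em Symmetric knots and billiard knots}, in Ideal Knots,
World Scientific, 1998; arXiv:math/0405151.
\bibitem[S]{S} Ya. G. Sinai, {\em Billiard trajectories in a polyhedral angle}, Russian Math.
Surveys {\bf 33} (1978), no. 1, 219--220.
\end{thebibliography}
\end{document}
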